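\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\usepackage{theorem}
\theoremstyle{change}
\theorembodyfont{\normalfont\itshape}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{prop}[lemma]{Proposition.}
\newtheorem{theorem}[lemma]{Theorem.}
\theorembodyfont{\normalfont}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}{\bfseries #1}}{\end{numbered}}
\newenvironment{proof}{\par\noindent{\em Proof. }}{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Reconstruction of random regular graphs\\ from a partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  There is an absolute constant $q$ such that, for each $d\geq 3$, almost every
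  $d$-regular graph of even order is determined by the partition function of the
  general $q$-state spin model.  The vertices are told apart by the value
  statistics of electrical potentials over a finite field.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\em spin model} with $q$ states consists of weights $\alpha_a$ and
$\beta_{ab}=\beta_{ba}$, for $a,b\in\{1,\dots,q\}$.  Its {\em partition
function} on a graph $G$ is
$$
P_q(G)=\sum_{c:V(G)\to\{1,\dots,q\}}\ \prod_{i\in V(G)}\alpha_{c(i)}
\prod_{ij\in E(G)}\beta_{c(i)c(j)} .
$$
We regard the weights as indeterminates.  Then $P_q(G)$ is the {\em homomorphism
polynomial} of order $q$, whose distinguishing power was studied by Garijo,
Goodall and Ne\v set\v ril~\cite{GGN} and by Markstr\"om~\cite{Markstrom}.

When $q$ is at least the number of vertices, $G$ can be read off from the term of
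an injective colouring.  The interesting question is what remains when $q$ is
fixed and the graph grows.  Bollob\'as, Pebody and Riordan~\cite{BPR} conjectured
that almost every graph is determined by its Tutte polynomial, and the same can be
asked of any polynomial invariant and any natural class of graphs; see
Noy~\cite{Noy}.  A closely related question comes from monoidal categories.
Selinger~\cite{Selinger} proved that distinct string diagrams can be separated by
evaluating them in finite-dimensional Hilbert spaces, and asked whether the
dimension can be bounded.

This note treats the question for graphs of bounded degree: {\em does some fixed
number of states determine almost all cubic graphs, or almost all $d$-regular
graphs?}  To my knowledge this was open for every $d\geq3$.  The difficulty is
that a random regular graph has very little local structure to hold on to.  In a
dense random graph the degrees already lead to a canonical labelling~\cite{BES}.
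In a random regular graph, almost all balls of any fixed radius are isomorphic
trees.  Its vertices can be distinguished by their distance
sequences~\cite{Bollobas}, but a spin model with boundedly many states has no
evident way of measuring distances.

\bigskip

What a spin model can do is to impose linear equations over a finite field.  Send
a unit current from a vertex $u$ to a vertex $v$, and solve Kirchhoff's equations
modulo $11$.  A solution takes only eleven values, and the partition function can
record how often each of them occurs.  We call this list of eleven numbers the
{\em type} of the solution.  If every vertex $u$ has a type which arises from no
other source, then the types serve as names for the vertices, and two copies of
the model running side by side reveal which names are adjacent
(Proposition~\ref{prop:reconstruct}).

In a random regular graph such names exist, because the solutions behave like
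uniformly random vectors.  Two random vectors of length $n$ have the same type
with probability of order $n^{-5}$, whereas there are fewer than $n^4$ pairs of
currents to compare.  To make this precise we count solutions in expectation, a
method developed for random regular graphs over finite fields by
Huang~\cite{Huang} and M\'esz\'aros~\cite{Meszaros}.  Our
Proposition~\ref{prop:count} is a variant of the mixing theorem of
\cite{Meszaros}.  It gives only an upper bound, but its error term is small enough
to be summed over all pairs of currents.  We prove it from scratch.  The outcome
is the following.

\bigskip

\noindent
{\bf Theorem \ref{thm:main}.} {\em Let $q=363^2$, fix $d\geq3$, and let $G$ be a
uniformly random simple $d$-regular graph on $n$ vertices, $n$ even.  With
probability tending to $1$ as $n\to\infty$, every graph $H$ with $P_q(H)=P_q(G)$
is isomorphic to $G$.}

\bigskip

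Thus there is a single weighted graph, independent of $d$ and $n$, such that the
weighted number of homomorphisms into it determines almost every such $G$.  The
same argument shows that tensors of one fixed dimension separate almost every
closed diagram of a tensor of order $d$ from all other diagrams
(Theorem~\ref{thm:tensor}).

The constant has not been optimised.  Nothing is claimed about the Tutte
polynomial, and Selinger's question is answered here only for almost all diagrams
of this kind, not for all diagrams.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Potentials and their types}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Graphs are finite and have no loops.  Multiple edges are allowed unless the graph
is called simple.  The vertex set is $\{1,\dots,n\}$.  Throughout, $\F$ is the
field with $11$ elements and $\omega=e^{2\pi\sqrt{-1}/11}$.  We write $[A]$ for
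$1$ or $0$ according as the statement $A$ holds or not.

\begin{para}{Potentials.}
  The {\em Laplacian} of a graph is the symmetric operator on $\F^n$ given by
  $$
  (Lx)_i=\sum_{ij\in E}(x_i-x_j),
  $$
  the sum being over the edges at $i$.  A {\em dipole} is a difference $e_u-e_v$
  of two distinct standard basis vectors.  A {\em potential with source $u$} is a
  vector $x\in\F^n$ such that $Lx=e_u-e_v$ for some $v\neq u$.  Both $u$ and $v$
  are determined by $x$.
\end{para}

\begin{para}{Types.}
  The {\em type} of $x\in\F^n$ is the function $t$ on $\F$ with
  $t(a)=|\{i\mid x_i=a\}|$.  Let $c_t(u)$ be the number of potentials with source
  $u$ and type $t$.  We say that $t$ is {\em private to $u$} if $c_t(u)>0$ and
  $c_t(u')=0$ for all $u'\neq u$.

  Let $m(u,u')$ be the number of edges joining $u$ and $u'$.  For two types $t$
  and $t'$, define a polynomial in $\sigma$ and $\tau$ by
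  $$
  I_{t,t'}=\sum_{u,u'}c_t(u)\,c_{t'}(u')\ \sigma^{[u=u']}\,\tau^{m(u,u')} .
  $$
\end{para}

\begin{lemma}\label{lem:model}
  For $q=363^2$, the polynomial $P_q(G)$ determines $n$ and all the $I_{t,t'}$.
\end{lemma}
\begin{proof}
  The number $n$ is the degree of $P_q(G)$ in the variables $\alpha_a$.

  Consider first the model with the $363$ states
  $(x,y,b)\in\F\times\F\times\{0,1,-1\}$, in which a vertex $i$ and an edge $ij$
  have the respective weights
  $$
  \tfrac1{11}\,z_{x_i}\,s_{b_i}\,\omega^{-y_ib_i}
  \qquad\text{and}\qquad
  \omega^{(x_i-x_j)(y_i-y_j)} .
  $$
  Here the $z_a$ and $s_{\pm1}$ are indeterminates, and $s_0=1$.  The powers of
  $\omega$ multiply to $\omega^{\ip{y}{Lx-b}}$.  Summing over $y\in\F^n$ therefore
  leaves
  $$
  \sum_{x,b}\ [Lx=b]\ \prod_i z_{x_i}s_{b_i} .
  $$
  The coefficient of $s_1s_{-1}$ collects exactly the terms in which $b$ is a
  dipole.

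  Now take the product of two copies of this model, the second with primed states
  and primed indeterminates.  Multiply the weight of a vertex $i$ by
  $\sigma^{[b_i=b'_i=1]}$, and the weight of an edge $ij$ by
  $\tau^{[b_i=b'_j=1]+[b_j=b'_i=1]}$.  The result is a spin model with $q$ states,
  so its partition function is a specialisation of $P_q(G)$.  In it, the
  coefficient of
  $$
  s_1s_{-1}s'_1s'_{-1}\prod_{a\in\F}z_a^{t(a)}(z'_a)^{t'(a)}
  $$
  is $I_{t,t'}$.
\end{proof}

\begin{prop}\label{prop:reconstruct}
  Let $q=363^2$, and suppose that every vertex of $G$ has a private type.  Then
  every graph $H$ with $P_q(H)=P_q(G)$ is isomorphic to $G$.
\end{prop}
\begin{proof}
  Choose a private type $t_u$ for each vertex $u$ of $G$.  Computed in $G$, the
  polynomial $I_{t_u,t_{u'}}$ is a positive multiple of the single monomial
  $\sigma^{[u=u']}\tau^{m(u,u')}$.  By Lemma~\ref{lem:model} the same polynomial
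  is obtained from $H$.  No cancellation can occur in its defining sum, since all
  the numbers $c_t$ are non-negative.

  Taking $u'=u$, we see that exactly one vertex $\psi(u)$ of $H$ is the source of
  a potential of type $t_u$: two different sources would contribute a term free of
  $\sigma$.  Taking $u'\neq u$, we see that $\psi(u)$ and $\psi(u')$ are distinct
  and are joined by $m(u,u')$ edges.  Finally, $H$ has $n$ vertices, so $\psi$ is
  an isomorphism.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Random matchings and vectors of small support}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $d\geq3$ is fixed, and $n$ is even and sufficiently large.  Constants
may depend on $d$.  An event holds {\em with high probability} if its probability
tends to $1$ as $n\to\infty$.

\begin{para}{The matching model.}\label{model}
  Let $M_1,\dots,M_d$ be independent uniformly random perfect matchings of
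  $\{1,\dots,n\}$, and let $G$ be their union, with multiplicities.  A matching
  $M$ is also viewed as an involution, acting on vectors by $(Mx)_i=x_{M(i)}$.
  Thus $L=d-M_1-\dots-M_d$.

  We use one external result, due to Janson~\cite{Janson} and to Molloy,
  Robalewska, Robinson and Wormald~\cite{MRRW}; see also \cite[\S4]{Wormald}.  For
  $d\geq3$ the graph $G$ is simple with probability bounded away from zero, and
  conditioned on being simple it is contiguous to the uniformly random simple
  $d$-regular graph.  In particular, {\em a graph property which holds with high
  probability in the matching model also holds with high probability in the
  uniform model.}
\end{para}

The next lemma is the usual statement that small sets span few edges.  Put
$\epsilon=1/(10(d+2))$.

\begin{lemma}\label{lem:sparse}
  There is a constant $\eta>0$ such that, with high probability, every set $T$ of
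  at most $\eta n$ vertices spans at most $(1+\epsilon)|T|$ edges of $G$.
\end{lemma}
\begin{proof}
  Let $1\leq r\leq\eta n$ and $m=\lfloor(1+\epsilon)r\rfloor+1$.  A set of $r$
  vertices contains at most $dr^2/2$ possible edges, if each is labelled by the
  matching it should belong to.  For small $\eta$, any $m$ of these are all
  present with probability at most $(2/n)^m$.  So the probability that some
  $r$-set violates the assertion is at most
  $$
  \Big(\frac{en}{r}\Big)^{r}\Big(\frac{edr^2}{2m}\Big)^{m}\Big(\frac2n\Big)^{m}
  \leq\Big(\frac{en}{r}\Big)^{r}\Big(\frac{edr}{n}\Big)^{m}
  \leq\Big(e^2d\,\Big(\frac{edr}{n}\Big)^{\epsilon}\Big)^{r} .
  $$
  For small $\eta$ this is at most $2^{-r}$, and for fixed $r$ it tends to zero.
  Hence the sum over $r$ tends to zero.
\end{proof}

We fix such an $\eta$, put $\delta=\eta/(d+1)$, and call $G$ {\em sparse} if it
satisfies the conclusion of the lemma.

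\begin{lemma}\label{lem:support}
  Let $G$ be sparse, and let $y\in\F^n$ be non-zero with $|\supp y|\leq\delta n$.
  Then $|\supp Ly|\geq\max(3,\ 0.9\,|\supp y|)$.
\end{lemma}
\begin{proof}
  Put $S=\supp y$.  Among the vertices outside $S$, let $U$ consist of those
  joined to $S$ by exactly one edge, and $R$ of those joined to $S$ by at least
  two.  Then $U\subset\supp Ly$.  Write $e(S)$ for the number of edges inside $S$,
  and $e(S,R)$ for the number between $S$ and $R$.  We have
  $|R|\leq e(S,R)/2\leq d|S|/2$.  Sparseness, applied to $S\cup R$, gives
  $$
  e(S)+e(S,R)\ \leq\ |S|+\tfrac12e(S,R)+\tfrac12\epsilon(d+2)|S| .
  $$
  That is, $2e(S)+e(S,R)\leq2.1\,|S|$.  Counting the edge ends in $S$, we get
  $$
  |U|=d|S|-2e(S)-e(S,R)\ \geq\ (d-2.1)\,|S| .
  $$
  This proves everything except the lower bound $3$ when $(d,|S|)$ is $(3,1)$,
  $(3,2)$ or $(4,1)$.

  For these cases, note that sparseness excludes triple edges.  So the principal
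  minor of $L$ on $S$ is one of $3,4,5,8,9$, which is non-zero in $\F$, and
  therefore $\supp Ly$ meets $S$.  It also contains two vertices outside $S$.  In
  the last two cases this holds because $|U|\geq2$.  In the first case, the single
  vertex of $S$ has at least two neighbours, each joined to it by one or two
  edges.
\end{proof}

\begin{lemma}\label{lem:far}
  Let $G$ be sparse, let $u$ and $v$ be at distance greater than $8$, and let
  $a\in\F$ be non-zero.  If $|\supp y|\leq\delta n$ and
  $$
  Ly=(e_{u'}-e_{v'})-a\,(e_u-e_v)
  $$
  for some vertices $u',v'$, then $y=0$.
\end{lemma}
\begin{proof}
  Suppose $y\neq0$.  By Lemma~\ref{lem:support} its support has at most $4$
  elements.  Divide the support into clusters, the classes of the equivalence
  relation generated by being at distance at most $2$.  Different clusters have
  disjoint closed neighbourhoods, so by Lemma~\ref{lem:support} each cluster
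  contributes at least $3$ vertices to $\supp Ly$.  Hence there is only one
  cluster, and any two vertices of $\supp Ly$ are at distance at most
  $1+3\cdot2+1=8$.

  It follows that $Ly$ vanishes at one of $u$ and $v$.  As $a\neq0$, that vertex
  must be $u'$ or $v'$.  This leaves at most two vertices in $\supp Ly$, contrary
  to Lemma~\ref{lem:support}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Character sums over a perfect matching}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To treat single potentials and pairs of potentials together, we let $W=\F^k$ with
$k\in\{1,2\}$, and consider vectors $x\in W^n$.  Both $W$ and $W^n$ carry the
standard bilinear form, and $L$ acts on $W^n$ by the same formula as before.

\begin{para}{Spread vectors and balanced vectors.}
  A vector $x\in W^n$ is {\em spread} if, for every proper affine subspace of $W$,
  more than $\delta n$ of the entries $x_i$ lie outside it.  It is {\em balanced}
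  if the number of occurrences of each element of $W$ differs from $n/|W|$ by at
  most $n^{0.6}$.  By Hoeffding's inequality, the proportion of unbalanced vectors
  in $W^n$ is at most $2|W|\exp(-2n^{0.2})$.
\end{para}

\begin{para}{The character sum and the weight.}
  For $x,y\in W^n$ and a uniformly random perfect matching $M$, put
  $$
  K(x,y)=\E\ \omega^{\ip{y}{Mx}} .
  $$
  Write $z_i=(x_i,y_i)\in W^2$, and let $\phi$ be the non-degenerate symmetric
  form on $W^2$ given by $\phi((a,b),(a',b'))=\ip{b}{a'}+\ip{b'}{a}$.  Then
  $$
  \ip{y}{Mx}=\sum_{ij\in M}\phi(z_i,z_j).
  $$
  Given $x$, call $y$ {\em special} if $y_i=Bx_i+c$ for all $i$, where $B$ is a
  skew-symmetric $k\times k$ matrix and $c\in W$.  (These exceptional characters
  are familiar from the study of random symmetric matrices~\cite{Wood,Meszaros}.)
  The special vectors form a subspace with at most $11^3$ elements.  For special
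  $y$ we have $\ip{y}{Mx}=\ip{c}{\sum_ix_i}$, independently of $M$.  So
  $|K(x,y)|$ does not change when a special vector is added to $y$.

  The {\em weight} $w=w(x,y)$ is the Hamming distance from $y$ to the nearest
  special vector.
\end{para}

We need three estimates: one in mean square, one for large weight, and one for
small weight.

\begin{lemma}\label{lem:square}
  With $\lambda=|W|^2$, we have
  $|W|^{-n}\sum_{x,y}|K(x,y)|^2\leq(en)^{\lambda}$.
\end{lemma}
\begin{proof}
  Let $M'$ be an independent copy of $M$.  By Parseval's identity the left-hand
  side is $\sum_x\Prob(Mx=M'x)$, the expected number of vectors fixed by the
  permutation $MM'$.  Each component of $M\cup M'$ is an alternating cycle
  (possibly of length two), and splits into two orbits of $MM'$.  So this
  expectation is $\E\,\lambda^N$, where $N$ is the number of components.

  Fix $M$, and reveal $M'$ one edge at a time along the alternating paths.  When
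  $2j$ vertices are still unmatched, the next edge closes a cycle with conditional
  probability $1/(2j-1)$.  Therefore
  $$
  \E\,\lambda^N=\prod_{j=1}^{n/2}\Big(1+\frac{\lambda-1}{2j-1}\Big)
  \leq\exp\big(\lambda(1+\log n)\big).
  $$
\end{proof}

\begin{lemma}\label{lem:large}
  There are constants $\gamma>0$ and $0<\kappa<1$ such that
  $|K(x,y)|\leq\kappa^{\lfloor\gamma w/8\rfloor}$ whenever $x$ is spread.
\end{lemma}
\begin{proof}
  Put $\gamma=\delta/|W|^2$.  Call an element of $W^2$ {\em popular} if it equals
  $z_i$ for at least $\gamma n$ indices $i$.  Fewer than $\delta n$ indices have
  an unpopular value.  Since $x$ is spread, the first coordinates of the popular
  values therefore span $W$ affinely.  Let $Z\subset W^2$ be the linear span of
  the differences of popular values; it projects onto the first factor $W$.  Call
  an index $i$ {\em active} if there are popular values $\zeta_1,\zeta_2,\zeta_3$,
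  not necessarily distinct, with
  \begin{equation}\label{eq:active}
    \phi(z_i-\zeta_3,\ \zeta_1-\zeta_2)\neq0 .
  \end{equation}

  There are at least $\gamma w$ active indices.  Indeed, if $\phi$ does not vanish
  on $Z\times Z$, then all indices with a certain popular value are active, and
  there are at least $\gamma n\geq\gamma w$ of them.  If $\phi$ does vanish on
  $Z\times Z$, then $\dim Z\leq k$.  So $Z$ is the graph of a linear map $B$, which
  is skew-symmetric, and $Z^\perp=Z$.  Fix a popular value $\zeta$.  Every
  inactive index has $z_i\in\zeta+Z$, which says that $y$ agrees with one fixed
  special vector at all inactive indices.  Hence at least $w$ indices are active.

  Now generate $M$ as follows.  Put $h=\lfloor\gamma w/8\rfloor$.  In each of $h$
  rounds, take the least unused active index $i$, and complete it to a quadruple
  by drawing three further unused indices uniformly at random.  An unused active
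  index is always available, as $4h\leq\gamma w/2$.  At the end, choose
  independently a uniform perfect matching of each quadruple and of the set of
  remaining indices.  The result is uniform.  This follows by induction on the
  number of rounds: the distribution is invariant under all permutations fixing
  the first index $i$, and these act transitively on perfect matchings.

  In each round, choose $\zeta_1,\zeta_2,\zeta_3$ satisfying \eqref{eq:active}
  before drawing, and call the round a success if the three indices drawn have
  these values, in this order.  Altogether at most $\gamma n/2$ indices are used,
  so each round succeeds with conditional probability at least $(\gamma/2)^3$.  In
  a successful quadruple, two of the three matchings make different contributions
  to $\ip{y}{Mx}$, because
  $$
  \phi(z_i,\zeta_1)+\phi(\zeta_2,\zeta_3)-\phi(z_i,\zeta_2)-\phi(\zeta_1,\zeta_3)
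  =\phi(z_i-\zeta_3,\ \zeta_1-\zeta_2).
  $$
  Let $\theta<1$ be the largest modulus of an average of three powers of $\omega$
  which are not all equal.  Given the outcome of the rounds, the expectation of
  $\omega^{\ip{y}{Mx}}$ factorises, and each success contributes a factor of
  modulus at most $\theta$.  Averaging over the rounds gives
  $|K(x,y)|\leq\kappa^h$, with $\kappa=1-(1-\theta)(\gamma/2)^3$.
\end{proof}

\begin{lemma}\label{lem:small}
  Fix $\Lambda>0$.  For large $n$, if $x$ is balanced and $w\leq\Lambda\log n$,
  then $|K(x,y)|\leq n^{-0.35\,w}$.
\end{lemma}
\begin{proof}
  After subtracting a special vector, we may assume that the support $J$ of $y$
  has exactly $w\geq1$ elements.  For $i\in J$ put
  $f_i(j)=\omega^{\ip{y_i}{x_j}}$, so that
  $K(x,y)=\E\prod_{i\in J}f_i(M(i))$.  Put $D=2|W|n^{0.6}$.  Since $x$ is balanced
  and $y_i\neq0$,
  $$
  \Big|\sum_{j\notin J}f_i(j)\Big|\leq|W|n^{0.6}+w\leq D .
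  $$

  Split the expectation according to the set of edges of $M$ inside $J$.  There
  are at most $w!$ possibilities.  Fix one with $\ell$ edges, and let
  $J'\subset J$ be the set of the $r=w-2\ell$ remaining indices.  The partners of
  these indices are given by an injection $g$ from $J'$ to the complement of $J$.
  The probability of seeing the fixed $\ell$ edges together with a given $g$ is
  the same for all $g$, and is at most $(2/n)^{\ell+r}$.

  The indicator that a map $g$ is injective is
  $\sum_\pi\operatorname{sgn}(\pi)[g\circ\pi=g]$, where $\pi$ runs over the
  permutations of $J'$.  Therefore
  $$
  \sum_{g\text{ injective}}\ \prod_{i\in J'}f_i(g(i))
  =\sum_\pi\operatorname{sgn}(\pi)\prod_{\text{cycles }C\text{ of }\pi}\
  \sum_{j\notin J}\ \prod_{i\in C}f_i(j).
  $$
  A cycle of length one contributes a factor of modulus at most $D$, and a longer
  cycle contributes at most $n\leq D^2$.  So the whole sum has modulus at most
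  $r!\,D^r$.  Using $2/n\leq(2D/n)^2$, we conclude that
  $$
  |K(x,y)|\leq(w!)^2\,(2D/n)^{w}\leq\big(4|W|\,w^2\,n^{-0.4}\big)^{w}
  \leq n^{-0.35\,w}.
  $$
\end{proof}

\begin{prop}\label{prop:count}
  There is a constant $C$ such that, for large $n$, for every $b\in W^n$ and every
  set $X\subset W^n$ of spread vectors,
  $$
  \E\ \big|\{x\in X\mid Lx=b\}\big|\ \leq\ C\,\frac{|X|}{|W|^n}+2n^{-6} .
  $$
\end{prop}
\begin{proof}
  The equation $Lx=b$ says that the sum of the $d$ independent random vectors
  $M_jx$ equals $dx-b$.  By Fourier inversion, and since $d\geq3$, the expectation
  is at most
  $$
  |W|^{-n}\sum_{x\in X}\sum_y|K(x,y)|^3 .
  $$
  We divide this sum into three parts.

  By Lemma~\ref{lem:large}, we can choose $\Lambda$ such that
  $|K(x,y)|\leq(en)^{-\lambda}n^{-6}$ whenever $x$ is spread and
  $w>\Lambda\log n$.  Apply this to one of the three factors, and
  Lemma~\ref{lem:square} to the other two.  It follows that the terms with
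  $w>\Lambda\log n$ contribute at most $n^{-6}$.

  For each $x$, at most $11^3(n|W|)^w$ vectors $y$ have weight $w$.  So the terms
  with $w\leq\Lambda\log n$ and $x$ unbalanced contribute at most
  $\exp(O(\log^2n)-2n^{0.2})$, which is less than $n^{-6}$.

  Finally, for each balanced $x$, Lemma~\ref{lem:small} gives
  $$
  \sum_{y:\ w\leq\Lambda\log n}|K(x,y)|^3\ \leq\
  11^3\sum_{w\geq0}\big(|W|\,n^{-0.05}\big)^{w}\ \leq\ 2\cdot11^3 .
  $$
  These terms contribute at most $C|X|/|W|^n$, with $C=2\cdot11^3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Private types in random regular graphs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\em reflection} of $\F$ is a map $a\mapsto c-a$.  A pair of vectors
$x,x'\in\F^n$ is regarded as one vector $(x,x')$ with entries in $\F^2$.

\begin{lemma}\label{lem:typical}
  With high probability, the graph $G$ of the matching model is sparse and has the
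  following properties.

  (i) The kernel of $L$ has at most $n^{0.1}$ elements, and its non-constant
  elements are balanced.

  (ii) No spread potential has a type which is invariant under a reflection.

  (iii) If $x$ and $x'$ are potentials of the same type, then $(x,x')$ is not
  spread.
\end{lemma}
\begin{proof}
  Sparseness is Lemma~\ref{lem:sparse}.  The rest follows from
  Proposition~\ref{prop:count} and Markov's inequality.

  (i) The expected number of spread vectors in the kernel is $O(1)$, and the
  expected number of those which are unbalanced is $o(1)$.  A vector which is not
  spread differs from a constant vector in at most $\delta n$ places.  If it lies
  in the kernel and $G$ is sparse, then it is constant, by
  Lemma~\ref{lem:support}.

  (ii) There are eleven reflections, each with five orbits of size two.  Fix one,
  take $x\in\F^n$ uniformly at random, and condition on the orbit of every entry.
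  Except with exponentially small probability, each of the five orbits receives at
  least $n/11$ entries.  Each of them is then split evenly with probability
  $O(n^{-1/2})$, independently.  So the vectors in question make up a proportion
  $O(n^{-5/2})$ of $\F^n$.  There are fewer than $n^2$ dipoles, so the expected
  number of offending potentials is $O(n^{-1/2})$.

  (iii) By Stirling's formula, any one type accounts for a proportion $O(n^{-5})$
  of $\F^n$.  Hence the pairs of equal type make up a proportion $O(n^{-5})$ of
  $(\F^2)^n$.  There are fewer than $n^4$ pairs of dipoles, so the expected number
  of offending pairs is $O(n^{-1})$.
\end{proof}

\begin{prop}\label{prop:private}
  With high probability, every vertex of the graph $G$ of the matching model has a
  private type.
\end{prop}
\begin{proof}
  Let $G$ be as in Lemma~\ref{lem:typical}, and let $u$ be a vertex.

  We first find a potential with source $u$.  Since $L$ is symmetric, $e_u-e_v$
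  lies in its image precisely when $y_u=y_v$ for all $y\in\ker L$.  The number of
  vertices $v$ with this property is
  $$
  \frac1{|\ker L|}\sum_{y\in\ker L}\ \sum_v\omega^{y_v-y_u}
  \ \geq\ \frac{11n}{|\ker L|}-11\,n^{0.6}\ \geq\ n^{0.9} .
  $$
  Here we used (i): each of the eleven constant vectors contributes $n$ to the
  double sum, and each balanced vector contributes at most $11\,n^{0.6}$ in
  modulus.  Balls of radius $8$ have bounded size, so we can choose such a $v$ at
  distance greater than $8$ from $u$.  Choose $x$ with $Lx=e_u-e_v$.

  We claim that the type of $x$ is private to $u$.  Let $x'$ have the same type,
  with $Lx'=e_{u'}-e_{v'}$ a dipole.  Every potential is spread: otherwise,
  subtracting a constant would give a vector contradicting
  Lemma~\ref{lem:support}.  On the other hand $(x,x')$ is not spread, by (iii).
  So some affine line in $\F^2$ contains all but at most $\delta n$ of the points
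  $(x_i,x'_i)$.  This line is parallel to neither axis, as $x$ and $x'$ are both
  spread.  Consequently there are $a\neq0$ and $c$ in $\F$ such that
  $$
  y=x'-ax-c
  $$
  has at most $\delta n$ non-zero entries.  By Lemma~\ref{lem:far}, $y=0$.

  It follows that $e_{u'}-e_{v'}=a(e_u-e_v)$, so $a=\pm1$.  If $a=-1$, then
  $x'=c-x$, and the type of $x$ is invariant under a reflection, contrary to (ii).
  Hence $a=1$, and $u'=u$.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $q=363^2$, fix $d\geq3$, and let $G$ be a uniformly random simple
  $d$-regular graph on $n$ vertices, $n$ even.  With probability tending to $1$ as
  $n\to\infty$, every graph $H$ with $P_q(H)=P_q(G)$ is isomorphic to $G$.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:private} and the contiguity theorem recalled in
  \ref{model}, with high probability every vertex of $G$ has a private type.  Now
  apply Proposition~\ref{prop:reconstruct}.
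\end{proof}

\begin{para}{Closed diagrams.}
  A {\em closed diagram of order $d$} is a $d$-tuple $\Gamma=(M_1,\dots,M_d)$ of
  perfect matchings of a finite set.  Two diagrams are isomorphic if a bijection
  of the underlying sets carries each matching to the corresponding one.  The
  value $\Gamma(T)$ on a tensor $T\in(\C^q)^{\otimes d}$ is obtained by placing a
  copy of $T$ at every vertex, and contracting the $j$-th indices along the edges
  of $M_j$, using the standard bilinear form.
\end{para}

\begin{theorem}\label{thm:tensor}
  Let $q=363^2$, fix $d\geq3$, and let $\Gamma$ be a uniformly random closed
  diagram of order $d$ on $n$ vertices.  With high probability, every closed
  diagram $\Gamma'$ of order $d$ such that $\Gamma'(T)=\Gamma(T)$ for all
  $T\in(\C^q)^{\otimes d}$ is isomorphic to $\Gamma$.
\end{theorem}
\begin{proof}
  We use the standard passage from spin models to tensors (see
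  Szegedy~\cite{Szegedy}).  Consider a complex spin model in which the edges of
  $M_j$ have their own symmetric weight matrix $\beta^{(j)}$.  Write
  $\beta^{(j)}=R_jR_j^{\mathsf T}$ with $R_j$ a complex $q\times q$ matrix, and
  put
  $$
  T(a_1,\dots,a_d)=\sum_c\alpha_c\prod_jR_j(c,a_j).
  $$
  The value of any diagram on $T$ is then its partition function in this model.
  So $\Gamma$ and $\Gamma'$ have the same partition function in all such models.

  We may therefore repeat the proof of Lemma~\ref{lem:model} with a separate
  indeterminate $\tau_j$ for the edges of each $M_j$.  By
  Proposition~\ref{prop:private}, with high probability every vertex of $\Gamma$
  has a private type.  The bijection $\psi$ constructed in
  Proposition~\ref{prop:reconstruct} now respects each matching separately, as one
  sees from the exponent of $\tau_j$.
\end{proof}

\begin{para}{Remarks.}
  (1) The polynomial $P_q(G)$ has integer coefficients.  If the weights are fixed
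  once and for all as algebraically independent positive real numbers, then the
  value of $P_q(G)$ determines the polynomial.  This gives the single weighted
  graph mentioned in the introduction.

  (2) The assumption that $n$ is even is automatic when $d$ is odd, and in
  particular for cubic graphs.  It enters only through the matching model.  For
  even $d$, graphs of odd order are not covered by the proof above.
\end{para}

\end{document}
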